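\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{frontmatter}

\title{Solitons throughout the Bragg gaps of deep $\PT$ symmetric lattices with competing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of gap solitons is proved for the parity-time ($\PT$) symmetric lattice $A_0[\cos^2x+iW_0\sin2x]$ with cubic-quintic nonlinearity.
If $0<|W_0|<1/2$ and the lattice is deep enough, every propagation constant in the first Bragg gap, from edge to edge, carries on-site and off-site solitons of arbitrarily large power.
The required depth stays bounded as $W_0$ approaches the $\PT$ threshold.
Infinitely many solitons also exist at every point of the following gaps, whose number grows like $\sqrt{A_0}$.
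Even gaps contain solitons of exponentially small amplitude.
In odd gaps no branch bifurcates from either edge, so that the solitons found there are beyond the reach of small-amplitude theory.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A Schr\"odinger operator with a complex potential can have a real spectrum when the potential is parity-time ($\PT$) symmetric, that is, when its real part is even and its imaginary part is odd \cite{bender}.
In optics the imaginary part describes balanced gain and loss.
Such media support continuous families of solitons although they do not conserve power \cite{musslimani,review}.

Solitons in $\PT$ symmetric lattices have been studied mainly by numerical and formal methods.
Liu, Ma, Zhang and Lu \cite{liu} computed on-site and off-site solitons in the first Bragg gap for a competing cubic-quintic (CQ) nonlinearity, and observed that they decay after a long propagation distance.
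Families in Kerr media were computed in \cite{musslimani,ngy}.
Nixon and Yang \cite{ny} constructed band-edge solitons and their bound states by formal exponential asymptotics.
The strongest existence theorem that we know for these lattices is due to Dohnal and Pelinovsky \cite{dp}.
It gives small solitons sufficiently close to an edge of an isolated real band, provided that an effective cubic coefficient has the right sign.
For real lattices whole gaps can be treated by variational methods \cite{pankov}, but gain and loss destroy the variational structure.
Rigorous results at large amplitude are available for discrete $\PT$ symmetric chains \cite{kpt}.

In this article we prove that the model of \cite{liu} has solitons at every point of its lowest gaps when the lattice is deep.
We do not assume that the gain and loss are weak, or that the propagation constant is near a band edge.
The proof combines three ideas that are known in other settings.
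Symmetric solitons are found where a stable manifold meets the fixed set of a reversing symmetry \cite{devaney}.
Solutions that blow up are used to locate bounded ones, as Alfimov and Avramenko did for real lattices \cite{alfimov}.
The equation is reduced to a discrete one, as in the tight-binding theory of real lattices \cite{psm}.
Our reduction uses the values of the field at the lattice sites instead of Wannier functions, and it remains valid at the $\PT$ threshold, where the gaps close.
It reveals a difference between odd and even gaps.
A numerical precursor of this effect is the merging of nonlinear modes in a parabolic $\PT$ symmetric potential, found by Zezyulin and Konotop \cite{zk}.

The article is organized as follows.
Section 2 introduces the model and the solutions that decay on one side.
In Section 3 we first describe the band structure and state the theorems, then construct on-site and off-site solitons by shooting, and finally treat deep lattices.
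Section 4 concludes the article.

\section{Theoretical model}

Beam propagation is governed by
\[
 i\psi_z+\psi_{xx}+A_0[V(x)+iW(x)]\psi+f(|\psi|^2)\psi=0,\qquad V=\cos^2x,\quad W=W_0\sin2x,
\]
with $A_0>0$. The CQ nonlinearity is $f(I)=I-I^2$.
For $\psi=\phi(x)e^{i\beta z}$ with real $\beta$ we obtain
\begin{equation}\label{eq}
 \phi''+\{A_0[V(x)+iW(x)]-\beta\}\phi+f(|\phi|^2)\phi=0 .
\end{equation}
A \emph{soliton} is a nonzero solution of Eq.~(\ref{eq}) that tends to zero as $x\to\pm\infty$. Its power is $P=\int|\phi|^2dx$.
Solitons that differ by a constant phase and a shift by a multiple of $\pi$ are identified.

If $\phi$ is a solution and $X\in\frac\pi2\mathbb Z$, then the mirror image $\overline{\phi(2X-x)}$ is also a solution.
A soliton that equals its mirror image, after a choice of phase, is \emph{on-site} if $X\in\pi\mathbb Z$ and \emph{off-site} if $X\in\frac\pi2+\pi\mathbb Z$.

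Let $\Delta(\beta)$ be the trace of the monodromy matrix of the linear part of Eq.~(\ref{eq}) over the period $\pi$.
It is real by $\PT$ symmetry.
We say that $\beta$ lies in an \emph{odd gap} if $\Delta<-2$ and in an \emph{even gap} if $\Delta>2$.
In both cases the linear equation has a solution with
\[
 v(x+\pi)=\mu v(x),\qquad \mu+\mu^{-1}=\Delta,\qquad 0<|\mu|<1 .
\]

Let $f$ be real and $C^2$, with $f(0)=0$.
The stable manifold theorem for periodic systems \cite[Ch.~13]{cl} gives the following facts.
\begin{itemize}
\item For each $a>0$ there is exactly one solution $\phi_a$ near $+\infty$ with $(\phi_a,\phi_a')=a(v,v')+o(|\mu|^{x/\pi})$. We continue it to the left as far as possible. It depends continuously on $a$, and $\phi_a(x+\pi)=\sgn(\mu)\,\phi_{|\mu|a}(x)$.
\item There is $\varepsilon_1>0$ such that every nonzero solution with $|\phi|\le\varepsilon_1$ on a right half-line is of the form $e^{i\alpha}\phi_a$. The mirror statement holds on left half-lines.
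\item If $f$ is a polynomial, then $\phi_a$ is real analytic in $a$, and the local stable and unstable manifolds of the origin are real analytic.
\end{itemize}

For $X\in\frac\pi2\mathbb Z$ we define the shooting function
\[
 F_X(a)=\RE\big(\overline{\phi_a(X)}\,\phi_a'(X)\big)=\tfrac12\big(|\phi_a|^2\big)'(X).
\]
If $F_X(a)=0$, a constant phase makes $\phi_a(X)$ real and $\phi_a'(X)$ imaginary.
The solution and its mirror image then have the same Cauchy data.
Hence \emph{every zero of $F_X$ gives a soliton symmetric about $X$}.

The Wronskian of $v(x)$ and $\overline{v(2X-x)}=\mu^{2X/\pi}\,\overline{v(-x)}$ equals $-2\RE(\bar vv')(X)$.
It is not zero, because the two solutions have different multipliers.
We call the sign of $\RE(\bar vv')(X)$ the \emph{tail sign} of $X$.
It depends only on whether $X$ is on-site or off-site, and in an odd gap the two tail signs are opposite.
The function $F_X(a)$ has the tail sign when $a|\mu|^{X/\pi}$ is small.

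\section{Bragg gap solitons}

\subsection{Band structure and main results}

Put
\[
 s=\sqrt{\max(1-4W_0^2,0)},\qquad b_0=\tfrac12(1+s).
\]
For $|W_0|<1/2$, the shift $x\to x+i\theta$ with $\tanh2\theta=2W_0$ turns the potential into the real Mathieu potential $A_0(b_0-s\sin^2x)$ and leaves $\Delta$ unchanged \cite{review}.
The bands are therefore real and lie in $\beta\le b_0A_0$.
In the $n$th Bragg gap $\Delta$ has the sign $(-1)^n$, so the first Bragg gap is odd.

We work in the parameter range
\begin{equation}\label{window}
 A_0\ge A_*,\qquad W_1\le|W_0|\le\tfrac12+\delta,\qquad |\beta-b_0A_0|\le\delta A_0,\qquad|\Delta(\beta)|>2 .
\end{equation}
For $|W_0|<1/2$ this range contains the whole of the first $\lfloor\delta\sqrt{A_0}/\pi\rfloor-1$ Bragg gaps.
Indeed, the Mathieu potential is at least $(b_0-\delta/2)A_0$ on $|x|\le\sqrt{\delta/2}$.
Its Dirichlet problem on $[-\pi/2,\pi/2]$ thus has at least $\lfloor\delta\sqrt{A_0}/\pi\rfloor$ eigenvalues in $\beta\ge(b_0-\delta)A_0$, and the $n$th of them lies in the closure of the $n$th gap \cite{eastham}.

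\begin{theorem}\label{main}
Let $f(I)=I-I^2$ and $0<W_1<1/2$. There are $\delta>0$ and $A_*$ such that the following holds for all parameters in the range (\ref{window}).
\begin{itemize}
\item[(a)] Eq.~(\ref{eq}) has infinitely many solitons, among them an on-site one and an off-site one.
\item[(b)] In an odd gap, and in particular in the first Bragg gap, it has on-site solitons and off-site solitons of arbitrarily large power.
\end{itemize}
\end{theorem}

Odd and even gaps are filled by different mechanisms.
The next theorem describes the difference, and it also covers Kerr media of either sign.
It involves a positive number $\gamma$ that depends only on the linear problem.
This number is defined in Lemma~\ref{gamma} and is exponentially small in $\sqrt{A_0}$.

\begin{theorem}\label{parity}
Let $f$ be real and $C^2$, with $f(0)=0$ and $f'(0)\ne0$, and let $0<W_1<1/2$. There are $\delta,\sigma,\eta>0$ and $A_*$ such that the following holds in the range (\ref{window}).
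\begin{itemize}
\item[(a)] If $f'(0)\Delta>0$, there is an on-site or off-site soliton with $\sup|\phi|^2\le\gamma e^{-\sigma\sqrt{A_0}}$.
\item[(b)] If $f'(0)\Delta<0$, every soliton, symmetric or not, has $\sup|\phi|^2>\eta\gamma$.
\end{itemize}
\end{theorem}

For the CQ model, part (b) shows that no branch bifurcates from zero at either edge of the first Bragg gap.
The bifurcation theorem of \cite{dp} therefore gives no soliton in that gap.
We obtain these solitons from a criterion that holds at every depth.
Let
\[
 M=\tfrac12+\sqrt{\tfrac14+\max(A_0-\beta,0)} .
\]

\begin{theorem}\label{criterion}
Let $f(I)=I-I^2$, let $A_0>0$ and $W_0$ be arbitrary, and let $\Delta(\beta)<-2$.
If $|\phi_a(x)|^2>M$ for some $a$ and $x$, then there are on-site solitons and off-site solitons of arbitrarily large power.
\end{theorem}

\subsection{On-site and off-site solitons}

In this subsection $f(I)=I-I^2$ and $\beta$ lies in a gap.
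The intensity $I=|\phi|^2$ of a solution satisfies
\begin{equation}\label{convex}
 I''=2|\phi'|^2+2(\beta-A_0\cos^2x-I+I^2)I ,
\end{equation}
so $I''>0$ wherever $I>M$.
Call $a$ \emph{singular} if $|\phi_a|^2>M$ somewhere.
Then there is a point with $I>M$ and $I'<0$, and both inequalities persist to the left of it.
Since $I''\ge I^3$ for large $I$, the solution blows up at a finite point.
If $a$ is not singular, $\phi_a$ exists on the whole line.

\begin{lemma}\label{ivt}
Suppose that $F_X(a_1)>0$, and that either $F_X(a_2)<0$ or $\phi_{a_2}$ does not extend to $X$. Then $F_X$ has a zero between $a_1$ and $a_2$.
\end{lemma}

\begin{proof}
If $F_X$ is defined on the whole interval, this follows from continuity.
Otherwise, let $a_3$ be the first parameter from $a_1$ towards $a_2$ at which it is undefined.
The solution $\phi_{a_3}$ has $I>M$ and $I'<0$ at some point to the right of $X$, and so do the nearby solutions.
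Hence $F_X(a)<0$ for $a$ between $a_1$ and $a_3$ and close to $a_3$.
\end{proof}

Call $a_0$ \emph{locked} if there is $x_0$ such that $|\phi_a|\le\varepsilon_1$ on $(-\infty,x_0]$ for all $a$ near $a_0$.
The locked parameters form an open set, and each of them gives a soliton.

\begin{lemma}\label{double}
Let $\phi_{a_0}$ be a soliton. Then there are an on-site soliton and an off-site soliton.
If $a_0$ is not locked, each of the two types contains a sequence of distinct solitons with $\liminf P\ge2P(\phi_{a_0})$.
\end{lemma}

\begin{proof}
Fix one of the two types of centre $X$.
The mirror image of $\phi_{a_0}$ decays at $+\infty$, so for very negative $X$ the sign of $F_X(a_0)$ is opposite to the tail sign.
For small $a$, $F_X(a)$ has the tail sign.
Lemma~\ref{ivt} gives a zero of $F_X$.

Now let $a_0$ be not locked, and choose $x_0$ with $|\phi_{a_0}|<\varepsilon_1/2$ on $(-\infty,x_0]$.
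There are $a_j\to a_0$ such that $|\phi_{a_j}|$ reaches $\varepsilon_1$ to the left of $x_0$.
Let $x_j$ be the largest such point. By continuous dependence, $x_j\to-\infty$.

Shift $\phi_{a_j}$ by a multiple of $\pi$ that moves $x_j$ into $[-\pi,0)$.
A subsequence of the shifted solutions converges in $C^1_{\rm loc}$ to a nonzero solution bounded by $\varepsilon_1$ on a right half-line.
This limit has the tail sign at all distant centres.
Hence there are centres $X_j\to-\infty$ of the chosen type at which $F_{X_j}(a_j)$ has the tail sign, whereas $F_{X_j}(a_0)$ has the opposite sign.

By Lemma~\ref{ivt}, $F_{X_j}$ has a zero $\hat a_j$ between $a_j$ and $a_0$.
Since $\hat a_j\to a_0$ and $X_j\to-\infty$, infinitely many of these solitons are distinct.
Their power is $2\int_{X_j}^\infty|\phi_{\hat a_j}|^2dx$, and Fatou's lemma gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
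Let $a_s$ be singular.
One of the two tail signs is positive.
Take a centre $X$ of that type to the left of the blow-up point of $\phi_{a_s}$.
Lemma~\ref{ivt}, with $a_1$ small and $a_2=a_s$, gives a first soliton.
It remains to show that no parameter is locked, for then Lemma~\ref{double} can be iterated.

Suppose that $J$ is a component of the set of locked parameters.
For $a\in J$ write $\overline{\phi_a(-x)}=e^{i\alpha}\phi_{a'}(x)$.
The number $a'$ is continuous in $a$, since it is determined by the Cauchy data of $\phi_a$ at a fixed point on the local unstable manifold.
Neither $a$ nor $a'$ is singular, whereas all the numbers $|\mu|^na_s$, $n\in\mathbb Z$, are singular.
Thus $a$ and $a'$ stay in a compact subset of $(0,\infty)$.

The solutions $\phi_a$, $a\in J$, are therefore uniformly bounded and decay uniformly at $-\infty$.
So an endpoint $a_0$ of $J$ also gives a soliton.
For a very negative $x_0$, the Cauchy data of $\phi_a$ at $x_0$ lie on the local unstable manifold for all $a\in J$ near $a_0$.
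By analyticity this holds for all $a$ near $a_0$.
Then $a_0$ is locked, which is impossible for an endpoint of $J$.
\end{proof}

\subsection{Deep lattices: the linear problem}

By reflection we may take $W_0>0$.
With $h=A_0^{-1/2}$ and $b=\beta/A_0$, the linear equation is
\[
 h^2\phi''=Q\phi,\qquad Q(z)=b-\cos^2z-iW_0\sin2z ,
\]
where from now on $z=x+iy$ is a complex variable.
The pairs $(W_0,b)$ with $W_1\le W_0\le1/2$ and $b=b_0$ form a compact curve.
It is therefore enough to prove Theorems~\ref{main} and~\ref{parity}, for small $h$, in a neighbourhood of each point of this curve.
We fix such a \emph{reference point}.
All constants $C$ and all $O$ and $o$ terms, as $h\to0$, are uniform in the neighbourhood.
The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants.

At the reference point,
\[
 Q=(c\sin z-i\omega\cos z)^2,\qquad c=\sqrt{b_0},\quad\omega=\sqrt{1-b_0},\quad c^2-\omega^2=s,\quad c\omega=W_0 .
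\]
Fix $y_1$ with $\omega/(2c)<\tanh y_1<\omega/c$.
At the reference point, and hence near it, we have for $|y|\le y_1$
\[
 Q(iy)<0<Q(\tfrac\pi2+iy),\qquad \IM Q(x+iy)=-B(y)\sin2x,\qquad B(y)=W_0\cosh2y-\tfrac12\sinh2y>0 .
\]
So on the rectangle $0\le x\le\pi$, $|y|\le y_1$, the function $Q$ has a nonvanishing analytic square root $p$ with $\RE p>0$ for $0<x<\pi$.
It satisfies $p(\pi-\bar z)=\overline{p(z)}$ and $p(iy)=-ik(y)$, where $k>0$ and $(k^2)'=-2B<0$.
Define
\[
 \xi(z)=\int_0^zp,\qquad S=\xi(\pi)>0,\qquad K(y)=\xi(iy)=\int_0^yk,\qquad E(x)=e^{-\RE\xi(x)/h}.
\]
The symmetry of $p$ gives $\RE\xi=S/2$ on the line $x=\pi/2$, and $E(x)E(\pi-x)=e^{-S/h}$.

Let $y_*\in(0,y_1)$ be the unique solution of $3k(y)=k(-y)$, and put $\kappa=3K(y_*)+K(-y_*)$.
At the reference point $k(y)=\omega\cosh y-c\sinh y$, and therefore
\[
\begin{gathered}
 \tanh y_*=\frac{\omega}{2c},\qquad S=2c,\qquad\RE\xi(\tfrac\pi3)=\frac c2,\\
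 K(y)=c-(c\cosh y-\omega\sinh y),\qquad \kappa=4c-2\sqrt{3c^2+s}.
\end{gathered}
\]
Three inequalities follow at this point.
First, $0<\kappa<c-\sqrt s$, because $s<c^2$ and $4(3c^2+s)-(3c+\sqrt s)^2=3(c-\sqrt s)^2>0$.
Second, $K(y_*)<c-\sqrt s$, because $c\cosh y-\omega\sinh y>\sqrt s$ unless $\tanh y=\omega/c$.
Third, $\kappa\le(4-2\sqrt3)c<3c/5$.
We can thus fix $\tau$ slightly above the reference value of $2\sqrt s$, and shrink the neighbourhood, so that
\begin{equation}\label{exponents}
 S-\tau>2\kappa>0,\qquad S-\tau>2K(y_*),\qquad S-\RE\xi(\tfrac\pi3)>\tfrac52\kappa ,
\end{equation}
with uniform margins.

\begin{lemma}\label{wkb}
The linear equation has a unique solution $w$ with $w(0)=1$ and $w(\pi)=0$.
It satisfies $|w|\le CE$ on $[0,\pi]$, and
\begin{equation}\label{wform}
 w(z)=\big(p(0)/p(z)\big)^{1/2}e^{-\xi(z)/h}\,(1+O(h))\qquad\text{for }0\le x\le\pi/2,\ |y|\le y_1 .
\end{equation}
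The number $t=-w'(\pi)$ is real and positive. With $m=w'(0)$ we have
\[
 t\asymp h^{-1}e^{-S/h},\qquad 2\RE m=-\Delta t,\qquad|\Delta|\le Ce^{\tau/h}.
\]
\end{lemma}

\begin{proof}
We use the Liouville--Green method \cite[Ch.~6]{olver}.
The substitution $\phi=p^{-1/2}Y(\zeta)$, $\zeta=S-\xi(z)$, gives $Y''=(h^{-2}+\chi)Y$ with bounded $\chi$.
The solution with $Y(0)=0$ and $Y'(0)=1/h$ obeys
\[
 Y(\zeta)=\sinh\frac\zeta h+h\int_0^\zeta\sinh\frac{\zeta-\zeta'}h\,\chi Y\,d\zeta' .
\]
Every point in the statement can be reached from $\pi$ along a path on which $\RE\zeta$ does not decrease.
The path follows the real axis and then, if necessary, the line $x=\pi/2$ and a horizontal line.
Gronwall's inequality gives $Y=\sinh(\zeta/h)+O(he^{\RE\zeta/h})$.
Normalizing at $z=0$ yields the bounds on $w$ and $t=2k(0)h^{-1}e^{-S/h}(1+O(h))$.

Let $\tilde w(x)=\overline{w(\pi-x)}$.
The Wronskian $w\tilde w'-w'\tilde w$ equals $\bar t$ at $0$ and $t$ at $\pi$, so $t$ is real.
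Any linear solution satisfies $\phi'(0)=m\phi(0)+t\phi(\pi)$ and, by mirror symmetry, $-\phi'(0)=\bar m\phi(0)+t\phi(-\pi)$.
Adding these and using $\phi(\pi)+\phi(-\pi)=\Delta\phi(0)$ gives $2\RE m=-\Delta t$.

Since $Q$ is entire and periodic, $\Delta$ can be computed on any horizontal line.
At a reference point with $s>0$ we have $Q=s\sin^2x$ on the line $y=\theta$.
At the one with $s=0$ we have $Q=-e^{2iz}/2$, which is small for large $y$.
So there are a line and an $\varepsilon>0$ for which $\varpi=(|Q|+\varepsilon)^{1/2}$ satisfies $\int_0^\pi\varpi\,dx<\tau$.
This persists in a neighbourhood of the reference point.
On that line $n=\varpi|\phi|+h|\phi'|$ obeys $n'\le(\varpi/h+|\varpi'|/\varpi)n$, which gives the bound on $\Delta$.
\end{proof}

The next integral will be the cubic coefficient of the discrete equation.
Its integrand oscillates rapidly, so we need a lower bound as well as an upper bound.

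\begin{lemma}\label{gamma}
The number $\gamma=\RE\int_0^\pi w^2|w|^2dx$ is positive, and $\gamma\asymp\sqrt h\,e^{-\kappa/h}$.
There is $\sigma>0$ such that
\begin{equation}\label{small}
 |\Delta|\,t\le\gamma^2e^{-2\sigma/h}.
\end{equation}
\end{lemma}

\begin{proof}
The integrand extends to the entire function $w(z)^3\,\overline{w(\bar z)}$.
We move the path to
\[
 0\to iy_*\to\tfrac\pi2+iy_*\to\tfrac\pi2\to\pi .
\]
The last two pieces contribute $O(e^{-2S/h})$, which is negligible by (\ref{exponents}).

On the second piece the integrand is $\mathcal A(x)e^{-\Phi(z)/h}(1+O(h))$ by (\ref{wform}).
Here $\mathcal A$ is smooth, $\mathcal A(0)>0$, and $\Phi(z)=3\xi(z)+\overline{\xi(\bar z)}$.
We have
\[
 \Phi(iy_*)=\kappa,\qquad\Phi'(iy_*)=-i[3k(y_*)-k(-y_*)]=0,\qquad\Phi''(iy_*)=-3k'(y_*)-k'(-y_*)>0 ,
\]
and $\RE\Phi'(x+iy_*)>0$ for $0<x\le\pi/2$.
By Laplace's method this piece equals
\[
 \mathcal A(0)\sqrt{\frac{\pi h}{2\Phi''(iy_*)}}\;e^{-\kappa/h}\big(1+O(\sqrt h)\big).
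\]

The real part of the first piece is $-\int_0^{y_*}\IM\big[w(iy)^3\,\overline{w(-iy)}\big]dy$.
The function $r(y)=\IM w(iy)$ solves the real equation $h^2r''=k^2r$, with $r(0)=0$ and $r'(0)=\RE m=-\Delta t/2$.
The Gronwall estimate at the end of the preceding proof, with $k$ in place of $\varpi$, gives $|r(y)|\le C|\Delta|te^{|K(y)|/h}$.
Also $|w(iy)|\le Ce^{-K(y)/h}$.
The integrand is therefore at most
\[
 C|\Delta|t\,e^{-[K(y)+K(-y)]/h}\le C|\Delta|t\,e^{2K(y_*)/h}e^{-\kappa/h},
\]
where we used that $-K(y)-K(-y)$ increases for $y>0$.
By Lemma~\ref{wkb}, $|\Delta|t\le Ch^{-1}e^{-(S-\tau)/h}$.
The second inequality in (\ref{exponents}) thus makes the first piece negligible, and the first inequality gives (\ref{small}).
\end{proof}

\subsection{Deep lattices: reduction to a discrete equation}

Let $f$ be as in Theorem~\ref{parity}.
In Eq.~(\ref{eq}) we replace the nonlinear term by $N(\phi)=f(\min(|\phi|^2,1))\phi$.
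This \emph{truncated equation} agrees with Eq.~(\ref{eq}) where $|\phi|\le1$, and its solutions are global.
Moreover,
\begin{equation}\label{lip}
 |N(\phi_1)-N(\phi_2)|\le C\min(1,|\phi_1|^2+|\phi_2|^2)\,|\phi_1-\phi_2| .
\end{equation}
For a solution $\phi$ of the truncated equation we write
\[
 u_n=(\sgn\Delta)^n\phi(n\pi),\qquad I_n=|u_n|^2,\qquad H_n=\frac{2\sgn\Delta}t\RE(\bar\phi\phi')(n\pi).
\]
We also set $D=|\Delta|$ and $G=2\sgn(\Delta)f'(0)\gamma/t$.
By (\ref{small}), $|G|\to\infty$ as $h\to0$.

\begin{lemma}\label{discrete}
For small $h$, the truncated equation has exactly one solution on $[0,\pi]$ with given end values, and
\begin{equation}\label{cell}
 |\phi(x)-\phi(0)w(x)-\phi(\pi)\tilde w(x)|\le Ch\big[\,|\phi(0)|E(x)+|\phi(\pi)|E(\pi-x)\big].
\end{equation}
There is a real function $g(I)=GI\,(1+O(I/\gamma))$ such that every solution on the line satisfies
\begin{align}
 &(1+\varepsilon_n^+)u_{n+1}+(1+\varepsilon_n^-)u_{n-1}=[D-g(I_n)]u_n,\label{rec}\\
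 &H_n=[g(I_n)-D]I_n+2\RE\big[(1+\varepsilon_n^+)\bar u_nu_{n+1}\big]
   =\RE\big\{\bar u_n[(1+\varepsilon_n^+)u_{n+1}-(1+\varepsilon_n^-)u_{n-1}]\big\},\label{H}
\end{align}
with complex numbers $|\varepsilon_n^\pm|\le Ch\min(1,I_n+I_{n\pm1})$.
\end{lemma}

\begin{proof}
The boundary value problem is equivalent to
\[
 \phi(x)=\phi(0)w(x)+\phi(\pi)\tilde w(x)+\int_0^\pi\mathcal G(x,x')N(\phi(x'))\,dx',\qquad
 \mathcal G=t^{-1}\tilde w(\min(x,x'))\,w(\max(x,x')).
\]
By Lemma~\ref{wkb}, $|\mathcal G|\le Che^{-|\RE\xi(x)-\RE\xi(x')|/h}$.
The integral operator thus has norm $O(h)$ in the sup norms with weights $1$, $E(x)$, $E(\pi-x)$, or any positive combination of these.
With (\ref{lip}), the contraction principle gives existence, uniqueness and (\ref{cell}).
It also gives $|\phi-\phi^0|\le C|\phi(\pi)|E(\pi-x)$, where $\phi^0$ is the solution with end values $\phi(0)$ and $0$.

Differentiating at $x=0$, we find
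\[
 \phi'(0)=m\phi(0)+t\phi(\pi)+\int_0^\pi wN(\phi)\,dx .
\]
Since $E(x)E(\pi-x)\le Cht$, replacing $\phi$ by $\phi^0$ in the integral changes it by at most $Cht\min(1,I_0+I_1)|\phi(\pi)|$.
By phase invariance, $\int_0^\pi wN(\phi^0)dx=\nu(I_0)\phi(0)$ for some function $\nu$.
From $\phi^0=\phi(0)[w+O(I_0)]$ we obtain $\RE\nu(I)=f'(0)\gamma I+O(I^2)$.
Applying the same argument to $\overline{\phi(-x)}$, we arrive at
\[
 \phi'(0)=[m+\nu(I_0)]\phi(0)+t(1+\varepsilon_0^+)\phi(\pi),\qquad
 -\phi'(0)=\overline{[m+\nu(I_0)]}\,\phi(0)+t(1+\varepsilon_0^-)\phi(-\pi).
\]
The sum of these relations is (\ref{rec}) at $n=0$, with $g=2\sgn(\Delta)\RE\nu/t$.
The first relation and (\ref{rec}) give (\ref{H}).
Periodicity gives all other $n$.
\end{proof}

From now on $\phi_a$ denotes the decaying solutions of the truncated equation, unless stated otherwise.
For them $u_n(a)=u_0(|\mu|^na)$.
No nonzero linear solution vanishes at both $0$ and $\pi$, so $v(0)\ne0$.
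Hence $u_{n+1}/u_n\to|\mu|$ as $n\to\infty$.

\subsection{Deep lattices: existence of solitons}

\begin{proof}[Proof of Theorem~\ref{parity}(b)]
Here $G<0$.
Choose $\eta$ so that $g(I)\le GI/2$ for $I\le I_*=\eta\gamma$.
Fix $\Lambda\in(1,2)$ with $\Lambda+\Lambda^{-1}<D$.
We claim that for every $\phi_a$ and every $n_0$,
\begin{equation}\label{growth}
 I_n\le I_*\ \text{ for all }n\ge n_0\quad\Longrightarrow\quad|u_{n-1}|\ge\Lambda|u_n|>0\ \text{ for all }n\ge n_0 .
\end{equation}
This holds for large $n$, because $\Lambda<1/|\mu|$.
Suppose that it holds at $n+1$ and fails at $n$.
Then $|\varepsilon_n^\pm|\le ChI_n$, and (\ref{rec}) gives
\[
 D+|G|I_n/2\le\Lambda+\Lambda^{-1}+ChI_n .
\]
This is impossible for small $h$, so the claim follows.
A soliton with $\sup|\phi|^2\le I_*$ would solve the truncated equation, and by (\ref{growth}) it would grow as $x\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
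For the CQ model in an odd gap we again have $G<0$.
By Theorem~\ref{criterion}, it suffices to find one decaying solution of Eq.~(\ref{eq}) whose intensity exceeds $M$.

By (\ref{growth}), $I_0(a)$ cannot stay below $I_*$ for all $a$.
Let $a_*$ be the least parameter with $I_0=I_*$.
Then $I_n\le I_*$ for all $n\ge0$ and $a\le a_*$.
At $a=a_*$, Eq.~(\ref{rec}) gives
\[
 |u_{-1}|\ge|G|I_*^{3/2}/4\ge C^{-1}\gamma^{5/2}/t .
\]
By the third inequality in (\ref{exponents}), $|u_{-1}|E(\pi/3)\to\infty$ as $h\to0$.
Since $u_{-1}\to0$ as $a\to0$, we can choose $a\le a_*$ with $|u_{-1}|E(\pi/3)=\eta_1$, where $\eta_1$ is a small constant.

Apply (\ref{cell}) on $[-\pi,0]$ and on all cells to its right.
Using (\ref{wform}) and $I_*\to0$, we obtain
\[
 |\phi_a|\le1\ \text{ on }[-\tfrac{2\pi}3,\infty),\qquad|\phi_a(-\tfrac{2\pi}3)|\ge\eta_1/C,\qquad|\phi_a(-\tfrac\pi2)|=o(1).
\]
Thus $\phi_a$ solves Eq.~(\ref{eq}) on $[-2\pi/3,\infty)$.
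We continue it to the left as a solution of Eq.~(\ref{eq}).

On $[-7\pi/10,-\pi/2]$ we have $\cos^2x<0.35$.
We may assume $\beta\ge0.45A_0$, because $b_0\ge1/2$.
Since $I-I^2\le1/4$, Eq.~(\ref{convex}) gives $I''\ge A_0I/10$ on this interval, as long as the solution exists.
Convexity and $I(-2\pi/3)>I(-\pi/2)$ imply $I'(-2\pi/3)<0$.
So either the solution blows up, or
\[
 I(-\tfrac{7\pi}{10})\ge(\eta_1/C)^2\cosh\Big(\frac{\pi}{30}\sqrt{A_0/10}\Big).
\]
As $M=O(\sqrt{A_0})$, the intensity exceeds $M$ in both cases when $A_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}(a)]
Here $G>0$.
Put $I^\sharp=3D/G$.
By (\ref{small}), $I^\sharp\le C\gamma e^{-2\sigma/h}$, so $g(I)=GI(1+o(1))$ for $I\le I^\sharp$.
Suppose that the assertion fails along a sequence $h\to0$.

\emph{Step 1: monotonicity.}
Consider the parameters $a$ up to the first one, if there is any, at which $I_0=I^\sharp$.
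For these, (\ref{cell}) gives $|\phi_a|^2\le CI^\sharp$ on $[0,\infty)$.
A zero of $H_0$ would give a small on-site soliton.
If $|u_0|=|u_1|$, a constant phase makes $\phi_a(\pi)=\overline{\phi_a(0)}$.
The uniqueness in Lemma~\ref{discrete} would then give a small off-site soliton.

For small $a$ we have $|u_1|<|u_0|$, and $H_0/I_0$ is close to $2|\mu|-D<0$.
By continuity, $|u_1|<|u_0|$ and $H_0<0$ persist.
But at $I_0=I^\sharp$, Eq.~(\ref{H}) would give $H_0/I_0\ge2D-2-o(D)>0$.
So $I^\sharp$ is never reached, and
\begin{equation}\label{mono}
 I_n<I^\sharp,\qquad|u_{n+1}|<|u_n|,\qquad H_n<0\qquad\text{for all }a\text{ and all }n\in\mathbb Z .
\end{equation}

\emph{Step 2: $D$ is bounded.}
Let $R=\sup_aI_0(a)\le I^\sharp$.
Every $I\in(0,R)$ is a value of $I_0$, so (\ref{rec}) gives
\[
 |D-g(I)|\sqrt I\le(1+o(1))(\sqrt R+\sqrt I).
\]
Letting $I\to R$ and taking $I=R/4$, we obtain $|D-GR|\le2+o(D)$ and $|D-GR/4|\le3+o(D)$.
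Hence $3D\le14+o(D)$, and $D\le5$ for small $h$.

\emph{Step 3: rescaling.}
Put $d=D-2\in(0,3]$ and $q_n=(G/d)^{1/2}u_n$.
By (\ref{rec}) and (\ref{mono}), $|u_{n-1}|\le C|u_n|$.
Therefore $\varepsilon_n^\pm=O(hI_n)=o(GI_n)$, and
\begin{equation}\label{scaled}
 q_{n+1}-2q_n+q_{n-1}=d\,\big[1-(1+o(1))|q_n|^2\big]q_n ,
\end{equation}
where the $o(1)$ is complex and uniform in $n$ and $a$.

While $|q_n|\le1/2$, this gives $|q_{n-1}|+|q_{n+1}|\ge(2+d/2)|q_n|$.
Backward induction from large $n$ yields $|q_{n-1}|\ge\Lambda_1|q_n|$, where $\Lambda_1>1$ solves $\Lambda_1+\Lambda_1^{-1}=2+d/2$.
For $d\le3$ we have $\Lambda_1\ge e^{\sqrt d/2}$.
Thus $|q_0|$ reaches $1/2$, and we fix $a$ with $|q_0|=1/2$.
Then
\[
 |q_n|\le\tfrac12e^{-n\sqrt d/2}\quad(n\ge0),\qquad|q_0-q_1|\le C\sqrt d ,
\]
where the second bound follows by summing (\ref{scaled}) over $n\ge1$.
We pass to a subsequence with $d\to d_0$.

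\emph{Step 4: the case $d_0=0$.}
Eq.~(\ref{scaled}) is the central difference scheme of step $\sqrt d$ for $q''=q-|q|^2q$, with a perturbation that tends to zero.
Its initial data are bounded, and solutions of the limit equation are global.
So a subsequence of the interpolants converges on compact intervals to a solution $q$.
This solution has $|q(0)|=1/2$ and decays exponentially at $+\infty$, so it is $\sqrt2\,e^{i\alpha}\operatorname{sech}(x-x_0)$.
But (\ref{mono}) makes $|q|$ nonincreasing on the whole line, which is a contradiction.

\emph{Step 5: the case $d_0>0$.}
A subsequence converges to a bounded solution of
\[
 q_{n+1}-2q_n+q_{n-1}=d_0(1-|q_n|^2)q_n .
\]
It decays at $+\infty$, its modulus is nonincreasing, and it has no zeros because $|q_{n-1}|\le C|q_n|$.
The quantity $\IM(\bar q_nq_{n+1})$ is constant, hence zero, so we may take all $q_n$ real.

For $n\ge0$, the equation and $|q_{n+1}|\le|q_n|\le1/2$ give $q_nq_{n-1}>0$.
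In the limit, $H_n<0$ and (\ref{H}) give $q_nq_{n-1}\ge q_nq_{n+1}$ for all $n$.
By induction all $q_n$ have the same sign, say positive.
The sequence is monotone and bounded, so it converges as $n\to-\infty$, and the equation forces the limit to be $1$.
Thus $0<q_n\le1$, and the equation shows that the sequence is convex.
A bounded convex sequence on $\mathbb Z$ is constant, which is the final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Odd gaps are covered by part (b).
In an even gap $f'(0)\Delta>0$, so Theorem~\ref{parity}(a) gives a soliton.
By Lemma~\ref{double} there are an on-site soliton and an off-site soliton.
If the parameter of the first soliton is locked, all nearby parameters give distinct solitons.
If it is not locked, Lemma~\ref{double} gives infinitely many.
\end{proof}

\section{Conclusion}

We have proved that deep $\PT$ symmetric lattices with CQ nonlinearity support infinitely many solitons at every point of their lowest Bragg gaps, for any nonzero gain and loss up to the threshold.
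The two competing terms play different roles.
The focusing cubic term fills the even gaps with solitons of exponentially small amplitude.
The defocusing quintic term fills the odd gaps, including the first one, with on-site and off-site solitons of arbitrarily large power.

We have not computed the depth $A_*$, and Theorem~\ref{main} is not claimed for the values $A_0=5$, $10$ and $20$ used in \cite{liu}.
At those depths Theorem~\ref{criterion} reduces existence in the first gap to finding one decaying solution whose intensity exceeds $M$.
The stability of the solitons has not been considered here.

\end{document}
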